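\documentclass{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Efficiency and Minimax Rates for Rank based\\ High Dimensional Two Sample Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rank test orders the pooled sample without looking at the group labels, and then uses only the ordered labels. Its null distribution is therefore known before any data are seen. In every fixed dimension, ranks defined by optimal transport give this property at no cost in efficiency. We ask: \textit{can any notion of rank remain efficient when the dimension grows?}

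We answer this for Gaussian mean shifts, with $N$ pooled observations in dimension $d\to\infty$.
\begin{enumerate}
\item[(a)] When $d=O(\log N)$, the optimal transport rank versions of the Hotelling-type test, the energy distance and the Gaussian Maximum Mean Discrepancy all have efficiency $1-N^{-2/d}+o(1)$.
\item[(b)] In the same range we find the exact optimum over all rankings and all tests. Optimal transport attains it precisely when $d/\log N$ is asymptotically at most $1.59\ldots$. Beyond this threshold it is optimal to project onto $(1.59\ldots)\log N$ random directions before ranking.
\item[(c)] For any growth of $d$, the best efficiency of a rank test is of order $\min\{1,\sqrt{\log N/\min(d,N)}\}$.
\end{enumerate}
Thus a fully efficient rank test exists if and only if $d=o(\log N)$, and every rank test has vanishing efficiency once $d/\log N\to\infty$.
\end{abstract}

\section{Introduction}

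Given independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$ in $\R^d$, we wish to test
\[
H_0:P=Q\qquad\text{against}\qquad H_1:P\ne Q .
\]
Let $N=2n$. List the pooled observations in uniformly random order as the rows of $Z\in\R^{N\times d}$. Let $S\in\{-1,1\}^N$ record their labels, with $S_i=1$ for the first sample. Let $U$ denote any auxiliary randomness, independent of the data.

A \textit{ranking} is a permutation $\pi=\pi(Z,U)$ of $\{1,\dots,N\}$. A \textit{rank test} rejects with probability
\[
\varphi(S_\pi,U),\qquad S_\pi:=(S_{\pi(1)},\dots,S_{\pi(N)}),
\]
for some function $\varphi$ with values in $[0,1]$. We place no restriction on how $\pi$ and $\varphi$ are computed.

\begin{remark}
Under $H_0$, the vector $S_\pi$ is uniform on the sign vectors with sum zero, and is independent of $(Z,U)$. Every rank test is thus exactly distribution-free. A permutation test applied to the raw data also has exact level, but its null distribution depends on $Z$. It is in general not a rank test.
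\end{remark}

On the real line, ranks cost very little. Against location shifts, Wilcoxon's test has efficiency at least $0.864$ relative to the $t$-test \cite{HL}, and the normal scores test has efficiency at least one \cite{CS}. A multivariate analogue was long missing. It came from assigning the data to a reference grid by optimal transport \cite{CGHH,HBCM,DS}, and the resulting tests can be fully efficient \cite{DBS,HHH}. These efficiency theorems hold $d$ fixed as $N\to\infty$. This paper determines how far they extend, both for optimal transport and for any ranking that might replace it.

Our starting point is an idea of Ramdas, Reddi, P\'oczos, Singh and Wasserman \cite{RRPSW}. They expand a kernel around the value at which high dimensional squared distances concentrate. Kernel and distance statistics then reduce to one quadratic form, whose power can be compared with the optimum in the normal means problem. We apply this expansion on the reference grid. The log likelihood ratio is the same quadratic form in the raw data, so efficiency becomes the cosine between two Gram matrices. The problem is then to find how large a permutation can make this cosine.

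\paragraph{Paper Outline.} Section \ref{sec:tests} describes the tests, and Section \ref{sec:open} lists the questions we answer. Section \ref{sec:ot} gives the power of optimal transport rank tests. Section \ref{sec:lower} gives lower bounds for all rank tests, and Section \ref{sec:trade} constructs tests that match them. Section \ref{sec:practice} discusses implications. The longer proofs are in Section \ref{sec:proofs}.

\paragraph{Notation.} We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$ for a fixed $\alpha\in(0,1)$, and $a\wedge b=\min(a,b)$. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{\op}$ and $\|\cdot\|_F$. The matrix $Z_\pi$ has rows $Z_{\pi(1)},\dots,Z_{\pi(N)}$. Logarithms are natural, and $C$ is a constant that may change between lines.

\section{Quadratic Tests and Rank based Tests}\label{sec:tests}

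\textbf{Quadratic tests.} Suppose that $P,Q$ are Gaussian with identity covariance, and that their means are at distance $r$. Put
\begin{equation}\label{eq:lambda}
\lambda:=\frac{nr^2}{\sqrt{8d}} .
\end{equation}
When $d\to\infty$ and $\lambda$ stays bounded, the tests of \cite{BS,CQ}, which are based on $\|\bar X-\bar Y\|^2$, have power $\Phi(-z_\alpha+\lambda)+o(1)$. No test does better uniformly over the direction of the shift \cite{IS}. It is shown in \cite{RRPSW} that large-bandwidth versions of the Maximum Mean Discrepancy (MMD) and the energy distance attain the same power.

We say that a test has \textit{efficiency} $\mathrm{eff}$ if its worst-case power at distance $r$ is $\Phi(-z_\alpha+\mathrm{eff}\cdot\lambda)+o(1)$. Since $\lambda$ is linear in $n$, this is the fraction of the sample with which the quadratic test would do equally well.

\textbf{Rank based tests.} Draw a grid $g_1,\dots,g_N$ independently from $N(0,I_d)$, as part of $U$. The \textit{optimal transport ranking} minimizes $\sum_a\|Z_{\pi(a)}-g_a\|^2$. Equivalently, it maximizes $\sum_a\langle Z_{\pi(a)},g_a\rangle$. Define
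\begin{equation}\label{eq:TF}
T_F:=\sum_{a\ne b}S_{\pi(a)}S_{\pi(b)}\,F(\|g_a-g_b\|^2).
\end{equation}
The test rejects when $T_F$ exceeds the $1-\alpha$ quantile of its null distribution given the grid. The choice $F(t)=-t$ gives a rank Hotelling-type test, $F(t)=-\sqrt t$ gives the rank energy test, and $F(t)=e^{-t/\gamma^2}$ gives the rank MMD test \cite{DS,DBS}.

Other rank tests include the cross-match test \cite{Ros}, the runs test along a shortest Hamiltonian path \cite{BMG}, and tests that order the pooled sample by depth. In fixed dimension, tests based on sparse geometric graphs have zero Pitman efficiency \cite{Bha}. Distribution-free tests for high dimensional data are also studied in the recent paper \cite{GSBG}.

\section{Open Questions and Summary of Results}\label{sec:open}

\paragraph{Q1.} How fast may $d$ grow before optimal transport ranks lose efficiency?

\textit{Explanation [Q1].} The proofs in \cite{DBS,HHH} use convergence of the empirical transport map to its population version. This convergence fails in high dimensions, and those proofs do not say what happens to the power.

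\textit{Result [Q1].} The loss begins when $d$ is proportional to $\log N$. In that range the efficiency is $1-N^{-2/d}+o(1)$ (Theorem \ref{thm:ot}). The energy and MMD versions have the same efficiency as the Hotelling-type version.

\paragraph{Q2.} Can a better ranking, or a better statistic, avoid the loss?

\textit{Explanation [Q2].} Earlier work analyzes particular constructions. To our knowledge, no high dimensional bound was known that covers all rankings.

\textit{Result [Q2].} It cannot. Theorem \ref{thm:sharp} gives the exact optimal efficiency for $d=O(\log N)$. It also locates the threshold at which optimal transport stops being the best ranking.

\paragraph{Q3.} What is the smallest shift that a rank test can detect when $d$ is much larger than $\log N$?

\textit{Explanation [Q3].} The test sees the data only through a permutation, so the problem resembles testing under a communication constraint. Bounds of that kind are known when each machine encodes its own data \cite{SVZ}, and for correlation testing with unlimited samples \cite{ST}. Here one encoder sees the whole of a finite sample, and the sample size affects the answer.

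\textit{Result [Q3].} The critical squared shift is of order $d/(n\sqrt{\log n})$ for $\log n\le d\le n$, and of order $\sqrt{d/(n\log n)}$ for $d\ge n$ (Corollary \ref{cor:rate}). Unrestricted tests need only $\sqrt d/n$.

\section{Efficiency of Optimal Transport Rank Tests}\label{sec:ot}

We use the following assumptions. All limits are as $n\to\infty$.

\paragraph{[A1] Model.} $P=N(\mu+\delta/2,I_d)$ and $Q=N(\mu-\delta/2,I_d)$, with $\|\delta\|=r$. The \textit{worst-case power} of a test is the infimum of its power over all such $\mu$ and $\delta$.

\begin{remark}
Rank tests have their nominal level for every $P=Q$, and [A1] is used only to compute power. The lower bounds apply to any class of alternatives that contains this model.
\end{remark}

\paragraph{[A2] Logarithmic dimension.} $d\to\infty$ and $d/\log N\to\kappa\in[0,\infty)$. We write
\[
\rho:=\sqrt{1-e^{-2/\kappa}},\qquad\text{with }\rho:=1\text{ if }\kappa=0 .
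\]

\paragraph{[A3] Local alternatives.} $\lambda\to\lambda_0\in[0,\infty)$.

\paragraph{[A4] Kernel.} $F(t)$ is $-t$, or $-\sqrt t$, or $e^{-t/\gamma^2}$ with $\gamma^2\ge c_0d$ for a fixed $c_0>0$.

\begin{theorem}\label{thm:ot}
Under [A1]--[A4], the power of the test based on $T_F$ depends on $(\mu,\delta)$ only through $r$, and converges to
\[
\Phi(-z_\alpha+\rho^2\lambda_0).
\]
\end{theorem}

\begin{remark}
A permutation carries about $\log N$ nats per observation. Describing a Gaussian vector to correlation $\rho$ in each coordinate takes $-\frac d2\log(1-\rho^2)$ nats. Equating the two gives $\rho^2=1-N^{-2/d}$. This is Shannon's rate-distortion formula. Entropy calculations of this type for random matchings in high dimension go back to Talagrand \cite{Tal}.
\end{remark}

\section{Lower Bounds for All Rank Tests}\label{sec:lower}

Let $x_*=1.256\ldots$ be the positive solution of $e^x=1+2x$, and let $\kappa_*:=2/x_*=1.591\ldots$. Define
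\begin{equation}\label{eq:estar}
e_*(\kappa):=\begin{cases}1-e^{-2/\kappa},&0\le\kappa\le\kappa_*,\\[2pt](1-e^{-x_*})\sqrt{\kappa_*/\kappa}\ \approx\ 0.9025/\sqrt\kappa,&\kappa>\kappa_*,\end{cases}
\end{equation}
where $e_*(0)=1$.

\begin{theorem}\label{thm:sharp}
Under [A1]--[A3], the worst-case power of every sequence of level $\alpha$ rank tests is at most
\[
\Phi\big(-z_\alpha+e_*(\kappa)\lambda_0\big)+o(1).
\]
\end{theorem}

For $\kappa\le\kappa_*$ this matches Theorem \ref{thm:ot}. The next bound holds for all sample sizes and dimensions, and for a larger class of tests.

\begin{theorem}\label{thm:general}
Assume [A1], with $n\ge2$ and $d\ge1$. Consider a level $\alpha$ test that depends only on $S$, $U$ and a summary $m(Z,U)$ taking at most $K$ values, where $K\ge e^n$. Its worst-case power is at most
\[
\alpha+C\lambda\sqrt{\frac{\log K}{n\,(d\wedge n)}}+Ce^{-n},
\]
where $C$ is an absolute constant. In particular, a rank test has worst-case power at most $\alpha+C\lambda\sqrt{\log N/(d\wedge N)}+Ce^{-n}$.
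\end{theorem}

\begin{remark}
The last bound uses only $\log K=O(N\log N)$. It therefore also covers every test based on a spanning tree of the pooled sample, or on a nearest neighbor graph with a fixed number of neighbors.
\end{remark}

\section{Dimension-Efficiency Tradeoffs}\label{sec:trade}

Projecting onto $k$ directions discards signal, but it makes the ranks more accurate in the directions that remain. Random projections were used for two sample testing in \cite{LJW}, there in order to invert a sample covariance matrix. The \textit{projected rank test} draws a uniformly random $k\times d$ matrix $O$ with orthonormal rows. It then applies the test \eqref{eq:TF} to the points $OZ_i\in\R^k$.

\begin{theorem}\label{thm:proj}
Assume [A1]. Let $k\le d$, $k\to\infty$ and $k=O(\log N)$, and let $F$ satisfy [A4] in dimension $k$. If
\[
\lambda\sqrt{k/d}\,\big(1-N^{-2/k}\big)\to A<\infty,
\]
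then the projected rank test has worst-case power $\Phi(-z_\alpha+A)+o(1)$. With $k=d\wedge\lfloor\kappa_*\log N\rfloor$, it attains the bound of Theorem \ref{thm:sharp} for every $\kappa$.
\end{theorem}

\begin{proof}
Given $O$, the projected data satisfy [A1] with shift $O\delta$. The law of $\|O\delta\|^2$ depends only on $r$. It has mean $r^2k/d$ and relative variance at most $2/k$. The parameter \eqref{eq:lambda} of the projected problem is therefore $\lambda\sqrt{k/d}\,(1+o_P(1))$. Apply Theorem \ref{thm:ot} conditionally, along subsequences on which $k/\log N$ converges. The last claim follows from \eqref{eq:estar}.
\end{proof}

When $d\ge N$, it is better to let a few observations choose the directions. Let $k=\lfloor\log N\rfloor$ and $N'=N-2k$. The \textit{landmark rank test} proceeds as follows.
\begin{enumerate}
\item Give the first $2k$ rows of $Z$ the ranks $1,\dots,2k$. Let $D$ be the $k\times d$ matrix with rows $Z_{2j-1}-Z_{2j}$, and put $O=(DD^T)^{-1/2}D$.
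\item Rank the other $N'$ points $OZ_i$ by optimal transport to a Gaussian grid $g_1,\dots,g_{N'}$ in $\R^k$. Let $S'_a$ be the label assigned to $g_a$.
\item Put $s_j=(S_{2j-1}-S_{2j})/2$ for $j\le k$, and $v=s/\|s\|$, with $v=0$ if $s=0$. Reject when
\[
T:=\frac1{\sqrt{N'}}\sum_aS'_a\langle v,g_a\rangle
\]
exceeds its null $1-\alpha$ quantile given the grid.
\end{enumerate}
The ranking does not use the labels, and $T$ is a function of the ranked labels and the grid. So this is a rank test.

\begin{theorem}\label{thm:land}
Assume [A1] and $d\ge N$. If $\lambda\sqrt{2\log N/N}\to A<\infty$, then the landmark rank test has worst-case power $\Phi(-z_\alpha+\sqrt{1-e^{-2}}\,A)+o(1)$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Assume [A1] and $d\to\infty$, and put $e_N:=\min\{1,\sqrt{\log N/(d\wedge N)}\}$.
\begin{enumerate}
\item[(i)] If $\lambda e_N\to0$, every level $\alpha$ rank test has worst-case power at most $\alpha+o(1)$.
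\item[(ii)] If $\lambda e_N\to A<\infty$, some level $\alpha$ rank test has worst-case power at least $\Phi(-z_\alpha+0.7A)-o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may argue along subsequences. For (i), use Theorem \ref{thm:sharp} when $d\le\log N$ and Theorem \ref{thm:general} otherwise. For (ii) with $d<N$, use Theorem \ref{thm:proj} with $k=d\wedge\lfloor\kappa_*\log N\rfloor$. Then $1-N^{-2/k}\ge1-e^{-x_*}>0.7$ and $e_N\le\sqrt{k/d}\le\sqrt{\kappa_*}\,e_N$ for large $N$. For $d\ge N$, use Theorem \ref{thm:land}.
\end{proof}

\section{Practical Implications}\label{sec:practice}

The formula in Theorem \ref{thm:ot} equals $0.95$ when $N=20^{d/2}$. With $N=1000$ it gives $0.75$ for $d=10$ and $0.24$ for $d=50$. These are values of an asymptotic formula and are not finite sample guarantees. They indicate that efficiency results for fixed $d$ can be optimistic in quite moderate dimensions.

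Theorem \ref{thm:proj} gives a simple rule for mean shifts: rank in about $1.6\log N$ dimensions at most. When $d$ is far larger than $\log N$ and full power is needed, one should calibrate a quadratic statistic by permutations instead.

Our results have two limitations. The power of the proposed tests is computed only for spherical Gaussian shifts. When $d/\log N\to\infty$, we determine the optimal efficiency only up to an absolute constant factor.

\section{Proofs of Theorems \ref{thm:ot}, \ref{thm:sharp}, \ref{thm:general} and \ref{thm:land}}\label{sec:proofs}

We first prove four lemmas. They replace the alternative by a Gaussian mixture, give a central limit theorem, bound the correlation that a permutation can create, and show that optimal transport attains this correlation.

\subsection*{Step (i): The likelihood ratio}

Take $\mu=0$. We consider three laws of $(Z,S)$. Under $\mathbb P_0$, $\delta=0$. Under $\mathbb P_r$, $\delta$ is uniform on the sphere of radius $r$. Under $\tilde{\mathbb P}$, $\delta\sim N(0,r^2I_d/d)$. The worst-case power of any test is at most its power under $\mathbb P_r$. Put
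\[
\tau:=\frac{nr^2}{2d}=\lambda\sqrt{2/d},\qquad W:=\frac{Z^TS}{\sqrt N}.
\]
The statistic $W$ is sufficient for $\delta$, and given $\delta$ it has law $N(\sqrt N\delta/2,I_d)$.

\begin{lemma}\label{lem:prior}
The total variation distance between $\mathbb P_r$ and $\tilde{\mathbb P}$ is at most $\tau/2$.
\end{lemma}

\begin{proof}
By sufficiency and rotation invariance, it suffices to compare the two laws of $\|W\|^2$. Given $\delta$, this variable is $\chi^2_{d+2J}$, where $J$ is Poisson with mean $n\|\delta\|^2/4$. The Poisson mean is $\tau d/2$ under $\mathbb P_r$, and is $\tau\chi^2_d/2$ under $\tilde{\mathbb P}$. The two versions of $J$ can thus be coupled with expected absolute difference at most $\tau\sqrt{d/2}$.

The density ratio of $\chi^2_{j+2}$ to $\chi^2_j$ is $x/j$. For $j\ge d$, their total variation distance is therefore $\frac12\E|\chi^2_j/j-1|\le(2d)^{-1/2}$. Multiplying the two bounds gives the result.
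\end{proof}

Under $\tilde{\mathbb P}$ we have $W\sim N(0,(1+\tau)I_d)$, so
\[
\Lambda(Z,S):=\frac{d\tilde{\mathbb P}}{d\mathbb P_0}=(1+\tau)^{-d/2}\exp\Big(\frac{\tau\|W\|^2}{2(1+\tau)}\Big).
\]
For an $N\times d$ matrix $B$ and a sign vector $S$, define
\[
Q_B(S):=\frac{\|B^TS\|^2-d}{\sqrt{2d}} .
\]
Under [A2] and [A3] we have $\tau\to0$ and $d\tau^2\to2\lambda_0^2$. Expanding in $\tau$ gives
\begin{equation}\label{eq:LR}
\log\Lambda=(\lambda_0+o(1))\,Q_{Z/\sqrt N}(S)-\frac{\lambda_0^2}{2}+o(1),\qquad
\E_0\Lambda^2=(1-\tau^2)^{-d/2}\to e^{\lambda_0^2},
\end{equation}
where both $o(1)$ terms are deterministic. In particular $\tilde{\mathbb P}$ is contiguous to $\mathbb P_0$. Also $\Lambda(Z,S)=\Lambda(Z_\pi,S_\pi)$ for every $\pi$.

We will use Le Cam's third lemma \cite[Example 6.7]{vdV}. Suppose that a statistic and the log likelihood ratio are jointly asymptotically normal under the null, and that the latter has limit $N(-\sigma^2/2,\sigma^2)$. Then, under the alternative, the limit of the statistic is shifted by their limiting covariance.

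\subsection*{Step (ii): A central limit theorem}

Call an $N\times d$ matrix $B$ \textit{regular} if
\[
\|B^TB-I\|_{\op}\le N^{-1/3},\qquad \|B^T\mathbf 1\|\le\log N,
\]
and every row has norm at most $N^{-1/3}$. Row permutations preserve regularity. Under [A2], a standard Gaussian matrix divided by $\sqrt N$ is regular with probability tending to one.

\begin{lemma}\label{lem:clt}
Assume [A2]. Let $S$ be uniform on the sign vectors with a given sum $\Delta$, where $|\Delta|\le\sqrt N$. For fixed $j$, let $B_1,\dots,B_j$ be regular nonrandom matrices, and let $v$ be a unit vector. Suppose that
\[
\|B_a^TB_b\|_F^2/d\to q_{ab},\qquad v^TB_a^TB_bv\to p_{ab}.
\]
Then $(Q_{B_a}(S))_{a\le j}$ and $(v^TB_a^TS)_{a\le j}$ converge jointly in law to independent centered Gaussian vectors, with covariance matrices $(q_{ab})$ and $(p_{ab})$.
\end{lemma}

\begin{proof}
Let $B=[B_1,\dots,B_j]$. A smooth compactly supported function of the $2j$ statistics can be written as $h(B^TS)$. On the support of $h$ its argument has norm $O(\sqrt d)$. Hence the first three derivatives of $h$ are bounded, as multilinear forms, uniformly in $N$.

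Draw independent uniform signs $S'$. Obtain $S$ by flipping a uniformly chosen set $H$ of entries of the appropriate sign, so that the sum becomes $\Delta$. Then $\E|H|\le\sqrt N$. Given its size, $H$ is a uniform subset of $\{1,\dots,N\}$. Therefore
\[
\E\|B^T(S-S')\|^2\le\frac{4\,\E|H|}{N}\big(\|B\|_F^2+\|B^T\mathbf 1\|^2\big)\to0 .
\]
Next replace the entries of $S'$, one at a time, by those of $\xi\sim N(0,I_N)$. By Taylor's theorem, $\E h$ changes by at most a constant times the sum of the cubed row norms of $B$. This sum is $O(dN^{-1/3})$.

It remains to treat $\xi$. Up to $o(1)$, a linear combination of the statistics has the form $\xi^TA\xi-\tr A+\langle b,\xi\rangle$, where
\[
A=(2d)^{-1/2}\sum_at_aB_aB_a^T,\qquad b=\sum_au_aB_av .
\]
Here $\|A\|_{\op}\to0$, $2\|A\|_F^2\to\sum t_at_bq_{ab}$ and $\|b\|^2\to\sum u_au_bp_{ab}$. Diagonalizing $A$ shows that the characteristic function at $1$ is $\exp(-\|A\|_F^2-\|b\|^2/2)+o(1)$. This identifies the limit.
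\end{proof}

\subsection*{Step (iii): The correlation that a permutation can create}

\begin{lemma}\label{lem:budget}
Assume [A2]. Let $Z$ be a standard Gaussian $N\times d$ matrix. Let $\Pi$ be a nonrandom orthogonal projection on $\R^N$ of rank $m$, where $1\le m=O(\log N)$. With probability tending to one, simultaneously for all permutations $\pi$, the matrix $B=Z_\pi/\sqrt N$ satisfies
\begin{equation}\label{eq:budget}
\frac{\|\Pi B\|_F^2}{d}\le\rho^2+o(1),\qquad\frac{\|\Pi BB^T\Pi\|_F^2}{d}\le e_*(\kappa)^2+o(1).
\end{equation}
The probability bound and the $o(1)$ terms are uniform over such $\Pi$.
\end{lemma}

\begin{proof}
Fix $\pi$, and let $c_1,\dots,c_d\in[0,1]$ be the eigenvalues of $(Z^TZ)^{-1}Z_\pi^T\Pi Z_\pi$. The product $\prod_i(1-c_i)$ is Wilks' statistic. It is distributed as a product of $d$ independent beta variables with parameters $a_i=(N-m-i+1)/2$ and $m/2$ \cite[Section 8.4]{And}.

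Take $s=(N-m-d)/2$, so that $a_i-s\ge1/2$. Write $\mathrm{Be}$ for the beta function. The moment of order $-s$ of the $i$th factor is
\[
\frac{\mathrm{Be}(a_i-s,m/2)}{\mathrm{Be}(a_i,m/2)}\le\mathrm{Be}(\tfrac12,\tfrac12)\,\frac{\Gamma(a_i+m/2)}{\Gamma(a_i)\Gamma(m/2)}\le4N^{m/2}.
\]
By Markov's inequality and a union bound, the probability that $\prod_i(1-c_i)\le e^{-1}N^{-2}$ for some $\pi$ is at most
\[
N^N(4N^{m/2})^d\,N^{-2s}e^{-s}=\exp\big(O(\log^3N)-s\big)\to0 .
\]
Outside this event, for every $\pi$, the numbers $x_i=-\log(1-c_i)$ have average at most $(2\log N+1)/d$. This bound tends to $2/\kappa$.

When $B$ is regular, the two left sides of \eqref{eq:budget} are $d^{-1}\sum c_i+o(1)$ and $d^{-1}\sum c_i^2+o(1)$. The first bound follows from Jensen's inequality for $1-e^{-x}$.

For the second, let $f(x)=(1-e^{-x})^2$. The derivative of $f(x)/x$ has the sign of $1+2x-e^x$, so this ratio is largest at $x_*$. Also $f$ is concave on $[\log2,\infty)$, which contains $x_*$. Let $\hat f$ equal $xf(x_*)/x_*$ on $[0,x_*]$, and equal $f$ beyond $x_*$. Then $\hat f$ is concave and increasing, $\hat f\ge f$, and $\hat f(2/\kappa)=e_*(\kappa)^2$. Jensen's inequality for $\hat f$ completes the proof.
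\end{proof}

\subsection*{Step (iv): The correlation created by optimal transport}

Let $R$ be the matrix with rows $g_a/\sqrt N$.

\begin{lemma}\label{lem:ot}
Assume [A2]. Let $Z$ be standard Gaussian, let $\pi$ be the optimal transport ranking, and put $M=R^TZ_\pi/\sqrt N$. Then $\tr M/d\to\rho$ and $\|M\|_F^2/d\to\rho^2$ in probability.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:budget} given the grid, with $\Pi$ the projection onto the column space of $R$. This yields
\[
(\tr M/d)^2\le\|M\|_F^2/d\le\rho^2+o_P(1).
\]
The variable $\tr M/d$ is bounded in $L^2$. It thus suffices to prove that $\liminf\E\,\tr M/d\ge\rho$. Since $\pi$ maximizes $\tr M$, we may use any assignment for this purpose.

Let $u_i=Z_i/\|Z_i\|$ and $v_a=g_a/\|g_a\|$. By the Cauchy--Schwarz inequality, $\tr M/d$ differs from $N^{-1}\sum_a\langle u_{\pi(a)},v_a\rangle$ by $o(1)$ in $L^1$, uniformly over assignments.

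Fix a small $\epsilon>0$, and put $s=\rho-\epsilon$. For a uniform unit vector $u$, the cap probability is
\[
p:=\mathbb P(\langle u,v_1\rangle\ge s)=(1-s^2)^{d/2}e^{o(d)} .
\]
Hence $Np\to\infty$ by [A2]. Let $\nu(u)$ count the indices $a$ with $\langle u,v_a\rangle\ge s$. For large $N$ we have $\E\nu^2\le Np+(Np)^2\le2(Np)^2$. So, with probability at least $1-\epsilon$, the grid satisfies $\E_u\nu(u)^2\le2(Np)^2/\epsilon$.

Fix such a grid, and let $H$ be any set of at least $\epsilon N$ indices. The count restricted to $H$ has mean $|H|p$. By the second moment inequality,
\[
\mathbb P_u\Big(\max_{a\in H}\langle u,v_a\rangle\ge s\Big)\ge\epsilon^3/2 .
\]
This maximum is a $1$-Lipschitz function on the sphere, so its variance is at most $1/(d-1)$. By Chebyshev's inequality its mean is at least $s-o(1)$, uniformly in $H$.

Now assign $u_1,u_2,\dots$ in turn to the best unused grid point. Given the grid, the unused set is independent of the current $u_i$. Each of the first $\lfloor(1-\epsilon)N\rfloor$ steps therefore contributes at least $s-o(1)$ in expectation. The remaining steps, and all steps on exceptional grids, contribute at least $-1$. Letting $\epsilon\to0$ proves the claim.
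\end{proof}

\subsection{Proof of Theorem \ref{thm:ot}}

Translating the data does not change the optimal assignment. Rotating the data is equivalent to rotating the grid, which preserves its law and its pairwise distances. So the power depends only on $r$. By Lemma \ref{lem:prior}, we may compute it under $\tilde{\mathbb P}$.

Following \cite{RRPSW}, expand $F$ around $2d$, the mean of $t_{ab}=\|g_a-g_b\|^2$:
\[
F(t)=F(2d)+F'(2d)(t-2d)+E(t),\qquad |E(t)|\le C|F'(2d)|\,(t-2d)^2/d .
\]
The bound on $E$ holds for all $t\ge0$. For the Gaussian kernel it follows from $0\le F''\le\gamma^{-4}$ and [A4]. For the square root it follows from $E(t)=(\sqrt t-\sqrt{2d})^2/(2\sqrt{2d})$. For $F(t)=-t$ we have $E=0$.

The labels sum to zero, so $\sum_{a\ne b}S_{\pi(a)}S_{\pi(b)}t_{ab}=-2N\|R^TS_\pi\|^2$. Since $F'(2d)<0$, an increasing affine function of $T_F$ equals $Q_R(S_\pi)+\mathcal E$, where
\[
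\mathcal E=\frac{\sum_{a\ne b}S_{\pi(a)}S_{\pi(b)}E(t_{ab})}{2|F'(2d)|\,N\sqrt{2d}} .
\]
Under the null, a product of two distinct labels has mean $O(N^{-1})$, and a product of four has mean $O(N^{-2})$. Expanding the square and using Cauchy--Schwarz, the numerator has conditional second moment at most $C\sum_{a\ne b}E(t_{ab})^2$. As $t_{ab}\sim2\chi^2_d$, we have $\E(t_{ab}-2d)^4=O(d^2)$. Hence $\E_0\mathcal E^2=O(1/d)$. By contiguity, $\mathcal E$ also tends to zero in probability under $\tilde{\mathbb P}$.

Under $\mathbb P_0$, condition on $Z$ and the grid, and put $B=Z_\pi/\sqrt N$. By Lemmas \ref{lem:clt} and \ref{lem:ot}, the pair $(Q_R(S_\pi),Q_B(S_\pi))$ converges to a normal vector with unit variances and correlation $\rho^2$. In particular, the critical value for $Q_R+\mathcal E$ tends to $z_\alpha$ in probability. By \eqref{eq:LR} and Le Cam's third lemma, $Q_R(S_\pi)$ converges to $N(\rho^2\lambda_0,1)$ under $\tilde{\mathbb P}$. \qed

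\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\beta(y)=\Phi(\Phi^{-1}(y)+e_*(\kappa)\lambda_0)$. This function is continuous, increasing and concave on $[0,1]$. We show that, uniformly over rank tests that do not use $U$, the power under $\tilde{\mathbb P}$ is at most $\beta(\text{size})+o(1)$. Conditioning on $U$, Jensen's inequality and Lemma \ref{lem:prior} then give the theorem.

Suppose that this fails. Then, along a subsequence, there are rank tests whose size tends to some $y$ and whose power exceeds $\beta(y)+2\epsilon$. The idea is to select many data matrices on which the test does well, and to show that their common component is too small to account for this.

\textit{Selecting the matrices.} Under $\mathbb P_0$, the vector $S_\pi$ is uniform and independent of $Z$. The power is therefore $\E_0\Psi(Z)$, where
\[
\Psi(Z):=\E_S\big[\varphi(S)\Lambda(Z_{\pi(Z)},S)\big]
\]
and $S$ is a uniform sign vector with sum zero. By \eqref{eq:LR}, both $\E_0\Psi^2$ and $\E_0\E_S\Lambda^2$ are bounded. By the Cauchy--Schwarz and Markov inequalities, there are constants $\eta>0$ and $C_1$ such that the event
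\begin{equation}\label{eq:bad}
\Psi(Z)>\beta(y)+\epsilon,\qquad\E_S\Lambda(Z_{\pi(Z)},S)^2\le C_1
\end{equation}
has probability at least $\eta$.

Choose matrices $Z^{(1)},Z^{(2)},\dots$ in this event, one after another. Let $B_b$ be the ranked version of $Z^{(b)}$, divided by $\sqrt N$. We require $B_b$ to be regular. For $b\ge2$, we also require it to satisfy \eqref{eq:budget} for the projection $\Pi_b$ onto the span of the columns of $B_1,\dots,B_{b-1}$. For each fixed $b$, Lemma \ref{lem:budget} makes this possible for all large $N$.

\textit{Passing to a limit.} Along a diagonal subsequence, all the numbers $\|B_a^TB_b\|_F^2/d$ converge, and
\[
(\varphi(S),Q_{B_1}(S),Q_{B_2}(S),\dots)\ \text{ converges in law to some }\ (\varphi_\infty,\xi_1,\xi_2,\dots).
\]
By Lemma \ref{lem:clt}, the $\xi_b$ are jointly Gaussian and centered, with unit variances and $\E\xi_a\xi_b=\lim\|B_a^TB_b\|_F^2/d$. The second condition in \eqref{eq:bad} gives uniform integrability. With \eqref{eq:LR}, we obtain
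\begin{equation}\label{eq:limit}
\E\varphi_\infty=y,\qquad\E\big[\varphi_\infty e^{\lambda_0\xi_b-\lambda_0^2/2}\big]\ge\beta(y)+\epsilon\quad\text{for every }b .
\end{equation}

\textit{Bounding the common component.} Let $\zeta=\sum_{a<b}t_a\xi_a$ and $A=\sum_{a<b}t_aB_aB_a^T$. Since $A=\Pi_bA\Pi_b$, the second bound in \eqref{eq:budget} gives
\[
\E\zeta\xi_b=\lim\frac{\tr(A\,\Pi_bB_bB_b^T\Pi_b)}{d}\le e_*(\kappa)\lim\frac{\|A\|_F}{\sqrt d}=e_*(\kappa)\|\zeta\|_{L^2}.
\]
Let $\mathcal H$ be the closed linear span of the $\xi_b$ in $L^2$. A subsequence of the $\xi_b$ converges weakly to some $\xi\in\mathcal H$. The last display shows that $\E\zeta\xi\le e_*(\kappa)\|\zeta\|_{L^2}$ on a dense subset of $\mathcal H$. Hence $\|\xi\|_{L^2}\le e_*(\kappa)$.

For $\zeta\in\mathcal H$ write $L(\zeta)=\exp(\zeta-\E\zeta^2/2)$, so that $\E L(\zeta)L(\zeta')=\exp(\E\zeta\zeta')$. The variables $L(\lambda_0\xi_b)$ are bounded in $L^2$. Along the subsequence, their inner product with each $L(\zeta)$ converges to that of $L(\lambda_0\xi)$. All these variables lie in the closed span of $\{L(\zeta):\zeta\in\mathcal H\}$, so $L(\lambda_0\xi_b)\to L(\lambda_0\xi)$ weakly in $L^2$.

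By \eqref{eq:limit}, $\E[\varphi_\infty L(\lambda_0\xi)]\ge\beta(y)+\epsilon$. But the Neyman--Pearson lemma bounds this expectation by $\Phi(\Phi^{-1}(y)+\lambda_0\|\xi\|_{L^2})\le\beta(y)$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:general}}

We show that, for each fixed value of the summary, the conditional power is a Lipschitz function of the data. Gaussian concentration then controls all $K$ values at once.

We use the following theorem of Eldan, Koehler and Zeitouni \cite{EKZ}, which builds on \cite{BB}. If $\nu(\varepsilon)\propto\exp(\varepsilon^TJ\varepsilon/2)$ on $\{-1,1\}^n$, and $0\preceq J\prec I$, then every function $f$ satisfies
\begin{equation}\label{eq:ekz}
(1-\|J\|_{\op})\Var_\nu f\le\sum_i\E_\nu\Var_\nu(f\mid\varepsilon_{-i}).
\end{equation}
We may assume that $\lambda/\sqrt{d\wedge n}$ is below a small absolute constant, since otherwise the claimed bound exceeds one.

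\textit{Reduction to independent signs.} Generate $(Z,S)$ as follows. Draw independent uniform signs $\varepsilon_j$. List the $j$th pair as $(X_j,Y_j)$ if $\varepsilon_j=1$, and as $(Y_j,X_j)$ otherwise. Then shuffle all $N$ rows uniformly. Let $D$ be the $n\times d$ matrix whose $j$th row is the first member of the pair minus the second, divided by $\sqrt2$.

The pair sums, the shuffle and $U$ have the same law under $\mathbb P_0$ and $\tilde{\mathbb P}$, and are independent of $(D,\varepsilon)$. Condition on them. The summary is now a function $m(D)$, and the test has the form $\varphi_{m(D)}(\varepsilon)$. Let $\bar\varphi_m$ be the mean of $\varphi_m$ under uniform signs. The conditional size is $\E_0\bar\varphi_{m(D)}$.

Under $\tilde{\mathbb P}$, given $\varepsilon$, the columns of $D$ are independent $N(0,I+\tau\varepsilon\varepsilon^T/n)$. So the law of $\varepsilon$ given $D$ is
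\[
\nu_G(\varepsilon)\propto\exp(c\,\varepsilon^TG\varepsilon/2),\qquad G=DD^T,\qquad c=\frac{\tau}{n(1+\tau)} .
\]
The likelihood ratio of $D$ alone has second moment
\[
\E\Big(1-\frac{\tau^2\langle\varepsilon,\varepsilon'\rangle^2}{n^2}\Big)^{-d/2}\le\E\exp\Big(\frac{2\lambda^2\langle\varepsilon,\varepsilon'\rangle^2}{n^2}\Big)\le\Big(1-\frac{4\lambda^2}{n}\Big)^{-1/2},
\]
where $\varepsilon'$ is an independent copy of $\varepsilon$. The two laws of $D$ are thus within $C\lambda/\sqrt n$ in total variation. Put $\Psi_m(D)=\E_{\nu_G}\varphi_m$. The conditional power is then at most
\begin{equation}\label{eq:reduce}
\E_0\Psi_{m(D)}(D)+C\lambda/\sqrt n .
\end{equation}
Under $\mathbb P_0$, changing the signs of rows preserves the law of $D$. Hence $\E_0\nu_G$ is uniform, and $\E_0\Psi_m(D)=\bar\varphi_m$ for each fixed $m$.

\textit{The Lipschitz bound.} For a suitable absolute constant $C_0$, the event
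\begin{equation}\label{eq:good}
\|G-dI\|_{\op}\le C_0(\sqrt{dn}+n)
\end{equation}
has $\mathbb P_0$-probability at least $1-2e^{-n}$ \cite[Theorem 4.6.1]{Ver}. For any symmetric $G$ satisfying \eqref{eq:good},
\[
c\|G-dI\|_{\op}\le C\lambda/\sqrt{d\wedge n}\le1/4 .
\]
Adding a multiple of $I$ does not change $\nu_G$. So \eqref{eq:ekz} applies to $J=c(G-dI)+I/4$, which satisfies $0\preceq J\preceq I/2$.

The measure $\nu_G$ has mean zero by symmetry. Applying \eqref{eq:ekz} to linear functions gives $\E_{\nu_G}\varepsilon\varepsilon^T\preceq2I$. Let $A$ be symmetric, with off-diagonal part $A_0$. A second application of \eqref{eq:ekz} gives
\[
\Var_{\nu_G}(\varepsilon^TA\varepsilon)\le8\,\E_{\nu_G}\|A_0\varepsilon\|^2\le16\|A\|_F^2 .
\]
The derivative of $\E_{\nu_G}\varphi_m$ in direction $A$ is $\frac c2\mathrm{Cov}_{\nu_G}(\varphi_m,\varepsilon^TA\varepsilon)$. As $\Var\,\varphi_m\le1/4$, its absolute value is at most $c\|A\|_F$.

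Condition \eqref{eq:good} is convex in $G$, and it implies $\|D\|_{\op}\le C\sqrt{d+n}$. For $D,D'$ satisfying it, we conclude that
\[
|\Psi_m(D)-\Psi_m(D')|\le c\|DD^T-D'D'^T\|_F\le L\|D-D'\|_F,\qquad L:=\frac{C\lambda}{\sqrt{n(d\wedge n)}} .
\]

\textit{Concentration.} Extend each $\Psi_m$ from the set \eqref{eq:good} to an $L$-Lipschitz function $\tilde\Psi_m$ with values in $[0,1]$. Then $\E_0\tilde\Psi_m\le\bar\varphi_m+2e^{-n}$. Gaussian concentration gives
\[
\E_0\max_m(\tilde\Psi_m-\E_0\tilde\Psi_m)\le L\sqrt{2\log K}.
\]
Consequently
\[
\E_0\Psi_{m(D)}(D)\le\E_0\bar\varphi_{m(D)}+L\sqrt{2\log K}+4e^{-n}.
\]
Insert this in \eqref{eq:reduce}, remove the conditioning, and add the error $\tau/2\le\lambda/\sqrt d$ from Lemma \ref{lem:prior}. Since $\log K\ge n$, the terms $\lambda/\sqrt n$ and $\lambda/\sqrt d$ are absorbed in the main term. For rank tests take $K=N!$. \qed

\subsection{Proof of Theorem \ref{thm:land}}

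The test is translation invariant, so take $\mu=0$. Given the first $2k$ observations and all labels, the remaining projected points are independent $N(S_i\theta,I_k)$, where $\theta=O\delta/2$. We first identify the law of $\theta$.

We have $D=s\delta^T+\sqrt2\,\Xi$, where $\Xi$ is standard Gaussian and independent of the labels. The hypothesis gives $r^2=O(\sqrt{d/(Nk)})$. Since $d\ge N$, it follows that
\[
\|DD^T/(2d)-I\|_{\op}=O_P(N^{-1/3}).
\]
Also $D\delta=r^2s+\sqrt2\,r\zeta$, where $\zeta\sim N(0,I_k)$ is independent of the labels. Put $a=r^2\sqrt{N/(8d)}$. Since $\|s\|^2/k\to1/2$ in probability,
\[
a\|s\|=(1+o_P(1))\,\lambda\sqrt{2k/N}\to A,\qquad\tau\sqrt k=\lambda\sqrt{2k/d}=O(1).
\]
Thus $\|as+\sqrt\tau\zeta\|=O_P(k^{1/4})$, and
\[
\sqrt{N'}\,\theta=as+\sqrt\tau\,\zeta+o_P(1)
\]
in Euclidean norm. Dropping the $o_P(1)$ term changes the joint law of the labels and the projected points by $o(1)$ in total variation. The laws just described depend on $\delta$ only through $r$.

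Condition on the first $2k$ labels. We may now assume that $\sqrt{N'}\theta\sim N(as,\tau I_k)$. Pass to a subsequence on which $\tau\sqrt{k/2}$ converges to some $\lambda_1$. Let $B$ be the matrix of ranked projected points, divided by $\sqrt{N'}$, and let $W'=B^TS'$. The likelihood ratio against $\theta=0$ is the density ratio of $N(as,(1+\tau)I_k)$ to $N(0,I_k)$ at $W'$. Under $\theta=0$ its logarithm is
\[
A\langle v,W'\rangle+\lambda_1Q_B(S')-\frac{A^2+\lambda_1^2}{2}+o_P(1).
\]

Apply Lemmas \ref{lem:clt} and \ref{lem:ot} with $(N',k)$ in place of $(N,d)$, so that $\kappa=1$. The remaining labels have a fixed sum of absolute value at most $2k$, as Lemma \ref{lem:clt} allows. Under $\theta=0$, the law of $M=R^TB$ is invariant under orthogonal conjugation. Hence $v^TMv$ has the same law as $u^TMu$, for an independent uniform unit vector $u$. Given $M$, the latter has mean $\tr M/k$ and variance at most $2\|M\|_{\op}^2/k$. So $v^TMv\to\sqrt{1-e^{-2}}$ in probability.

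By Lemma \ref{lem:clt}, the statistic $T=v^TR^TS'$ is asymptotically standard normal under the null, jointly with $\langle v,W'\rangle$ and $Q_B(S')$. Its limiting covariances with them are $\sqrt{1-e^{-2}}$ and $0$. The critical value therefore tends to $z_\alpha$. By Le Cam's third lemma, $T$ converges to $N(\sqrt{1-e^{-2}}\,A,1)$ under the alternative. \qed

\end{document}
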